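\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{definition*}{Definition}

\newcommand{\NS}{\mathop{\mathrm{NS}}\nolimits}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Wr}{\mathbin{\mathrm{wr}}}

\begin{document}
\title{Primitive Groups with Linearly Many Non-Synchronizing Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An integer $r<n$ is a non-synchronizing rank for a permutation group $G$ of degree $n$ if some map of rank $r$ generates, together with $G$, a semigroup without constants. An imprimitive group has at least $(3/4-o(1))n$ such ranks, and it has been conjectured that a primitive group has only $o(n)$. We disprove this conjecture by constructing infinitely many primitive groups with more than $n/216$ non-synchronizing ranks; the best earlier examples had about $\sqrt n$. We also construct basic groups with at least a constant times $\sqrt n$ such ranks. In the other direction, we prove that a primitive group synchronizes every non-permutation with at most two non-singleton kernel classes.
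\end{abstract}

\section{Introduction}

Throughout, $\Omega$ is a set of size $n$ and $G$ is a group of permutations of $\Omega$. The \emph{rank} of a map $f:\Omega\to\Omega$ is the size of its image, and its \emph{kernel classes} are the non-empty inverse images of points. The group $G$ \emph{synchronizes} $f$ if the semigroup $\langle G,f\rangle$ contains a map of rank $1$, and $G$ is \emph{synchronizing} if it synchronizes every non-permutation. Synchronizing groups are primitive, but not conversely~\cite{neumann}. The following set measures how far a group is from being synchronizing.

\begin{definition*}{\rm
An integer $r$ with $2\le r\le n-1$ is a \emph{non-synchronizing rank} for $G$ if there is a map of rank $r$ which $G$ does not synchronize. We write $\NS(G)$ for the set of these integers.}
\end{definition*}

If $G$ is transitive and imprimitive, then $|\NS(G)|\ge(3/4-o(1))n$. For primitive groups a bound as small as $O(\log n)$ was once thought possible. This was refuted by Ara\'ujo, Bentz, Cameron, Royle and Schaefer~\cite{abcrs}, who found examples with about $\sqrt n$ non-synchronizing ranks; we know of no later improvement. They asked whether
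\[
|\NS(G)|=o(n)\quad\text{for primitive groups $G$,}
\]
and this appears as a conjecture in the survey of Ara\'ujo, Cameron and Steinberg~\cite{acs}. Our main result is that the conjecture is false.

\begin{theorem}\label{t:linear}
Let $m\ge2$ and let $G=(S_q\Wr S_2)\Wr S_m$, in its primitive product action of degree $n=q^{2m}$.
\begin{enumerate}
\item[\rm(a)] If $q=6$, then $|\NS(G)|>n/216$.
\item[\rm(b)] If $q=12$, then $\NS(G)$ contains every integer $r$ with $n/1152\le r\le n/864$.
\end{enumerate}
\end{theorem}

Recall that a primitive group is \emph{basic} if it is not contained in a wreath product in product action. Neither the groups in Theorem~\ref{t:linear} nor those with about $\sqrt n$ ranks in~\cite{abcrs} are basic, so a logarithmic bound might still be hoped for in the basic case (see the discussion in~\cite{acs}). This fails as well.

\begin{theorem}\label{t:basic}
Let $q=16^e$ with $e\ge17$. There is a basic primitive affine group $G$ of degree $n=q^4$ with $|\NS(G)|>2^{-26}\sqrt n$.
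\end{theorem}

We also obtain two restrictions on the maps that a primitive group can fail to synchronize. The \emph{kernel type} of a map is the list of the sizes of its kernel classes. Primitive groups are known to synchronize the maps of kernel type $(2,1,\ldots,1)$ by Rystsov~\cite{rystsov}, of type $(p,1,\ldots,1)$ by Ara\'ujo and Cameron~\cite{ac}, of type $(p,2,1,\ldots,1)$ by Spiga and Verret~\cite{sv} and by~\cite{abcrs}, and of type $(p,3,1,\ldots,1)$ by~\cite{abcrs}. The next theorem settles the general case $(p,q,1,\ldots,1)$, which was left open in~\cite{abcrs}.

\begin{theorem}\label{t:two}
A primitive group synchronizes every non-permutation having at most two kernel classes of size greater than $1$.
\end{theorem}

Here two cannot be replaced by three, since $S_3\Wr S_2$, of degree $9$, fails to synchronize a map of kernel type $(3,3,3)$. For the last theorem, recall that an \emph{orbital graph} is a graph whose edge set is a single $G$-orbit on $2$-subsets.

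\begin{theorem}\label{t:large}
Let $G$ be primitive of degree $n$ and let $f$ be a map of rank $n-k<n$ which is not synchronized by $G$. Let $d$ be the least valency of an orbital graph, and let $\lambda$ be the valency of the graph whose edges are the $G$-images of the $2$-subsets identified by $f$. Then $3k>d$ and $3k>\min\{\lambda,\sqrt n\}$.
\end{theorem}

Synchronizing groups arose from the \v{C}ern\'y conjecture on reset words in automata; we refer to~\cite{acs,cameron} for the background. One of our tools comes from a neighbouring subject. In studying regular semigroups of partial transformations, Ara\'ujo, Ara\'ujo, Bentz, Cameron and Spiga~\cite{aabcs} looked for transversals of partitions of \emph{subsets} of $\Omega$. For partitions with two parts, they turned this into a question about the connectedness of a graph, and answered it using a theorem of Watkins~\cite{watkins}. Our constructions can be phrased in similar terms. Two partial homomorphisms with complementary domains can be glued together whenever the partition into these domains has no transversal in a suitable graph. If that graph has very many components, we get very many ranks, and this gives Theorems~\ref{t:linear} and~\ref{t:basic}. On the other hand, by their argument, a graph invariant under a primitive group provides transversals even after many points have been deleted. This is used in proving Theorems~\ref{t:two} and~\ref{t:large}.

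These tools are set out in Section~\ref{s:general}. The non-basic examples are constructed in Section~\ref{s:nonbasic} and the basic ones in Section~\ref{s:basic}. Theorems~\ref{t:two} and~\ref{t:large} are proved in Section~\ref{s:large}, and Section~\ref{s:problems} lists some questions that remain open.

\section{General results}\label{s:general}

Maps act on the right. Graphs are simple and undirected, and a graph is \emph{non-null} if it has an edge. A \emph{homomorphism} of graphs is a map on vertices taking edges to edges. For a graph or symmetric relation $R$, we write $R(x)$ for the set of points related to $x$.

If $G$ preserves a non-null graph $\Gamma$ and $f$ is an endomorphism of $\Gamma$, then $\langle G,f\rangle$ consists of endomorphisms, and so $G$ does not synchronize $f$. All our examples are of this form. The following proposition gives the well-known converse (see~\cite[Section~2]{abcrs}), together with an observation of Neumann~\cite{neumann}.

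\begin{prop}\label{p:tiles}
Suppose that $G$ is transitive and does not synchronize $f$. Let $r\ge2$ be the least rank of an element of $S=\langle G,f\rangle$, and call the kernel classes of the elements of $S$ of rank $r$ \emph{tiles}. Let $\Gamma$ be the graph in which two points are adjacent if no element of $S$ identifies them.
\begin{enumerate}
\item[\rm(a)] The graph $\Gamma$ is non-null, every element of $S$ is an endomorphism of $\Gamma$, and no tile contains an edge of $\Gamma$.
\item[\rm(b)] The inverse image of a tile under an element of $S$ is a tile. In particular, $G$ permutes the tiles.
\item[\rm(c)] Every tile has size $n/r$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $t\in S$ have rank $r$ and image $A$, and let $h\in S$. As $th$ has rank $r$, the map $h$ is injective on $A$. Thus $A$ is a clique, and the rest of (a) is immediate from the definitions. As $ht$ has rank $r$, its image is $A$. Hence the inverse image under $h$ of a kernel class of $t$ is non-empty, and is a kernel class of $ht$. This proves (b).

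Let $I$ be a kernel class of $t$. For $g\in G$, the map $tgt$ has rank $r$, so $Ag$ is a transversal for the kernel of $t$ and $|Ag\cap I|=1$. By transitivity, the average of $|Ag\cap I|$ over $G$ is $r|I|/n$. This proves~(c).
\end{proof}

We now come to the two uses of transversals. Let $u,v:\Gamma\to\Sigma$ be graph homomorphisms. Their \emph{conflict graph} has the same vertices as $\Gamma$; its edges are those edges $\{x,y\}$ of $\Gamma$ for which at least one of $\{xu,yv\}$ and $\{xv,yu\}$ is not an edge of $\Sigma$.

\begin{lemma}\label{l:glue}
Let $X$ be a union of connected components of the conflict graph of $u$ and $v$. Then the map which agrees with $v$ on $X$ and with $u$ outside $X$ is a homomorphism from $\Gamma$ to $\Sigma$.
\end{lemma}

\begin{proof}
An edge of $\Gamma$ lying inside $X$, or inside its complement, is mapped to an edge. Any other edge is a transversal for the partition into $X$ and its complement. It is therefore not an edge of the conflict graph, and so it too is mapped to an edge.
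\end{proof}

\paragraph{Remark} When $\Sigma$ is complete, this is a form of the classical Kempe change for colourings.

\begin{prop}\label{p:watkins}
Let $G$ be primitive and let $\Lambda$ be a non-null $G$-invariant graph of valency $\lambda$. If $B\subseteq\Omega$ and $|B|>n-\lambda$, then every partition of $B$ into two non-empty parts has a transversal which is an edge of $\Lambda$.
\end{prop}

\begin{proof}
We follow the proof of~\cite[Proposition~4.1]{aabcs}, which treats orbital graphs. By the work of Watkins~\cite{watkins}, a non-null vertex-primitive graph has vertex-connectivity equal to its valency. Fewer than $\lambda$ points lie outside $B$, so $\Lambda$ induces a connected graph on $B$.
\end{proof}

\section{The non-basic case}\label{s:nonbasic}

Let $q\ge3$, let $m\ge2$ and let $Q=\mathbb{Z}/q\mathbb{Z}$. The \emph{Hamming graph} $H(j,q)$ has vertex set $Q^j$, two words being adjacent if they differ in exactly one coordinate. We write $K_q$ for the complete graph on $Q$. A homomorphism $H(j,q)\to K_q$ is the same thing as a Latin hypercube.

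Put $\Omega=(Q^2)^m$. We write its elements as $x=(x_1,\ldots,x_m)$ and call $x_i\in Q^2$ the $i$th \emph{cell} of $x$. The group $G=(S_q\Wr S_2)\Wr S_m$ is primitive on $\Omega$, by two applications of~\cite[Lemma~2.7A]{dm}. Define a graph $\Gamma$ on $\Omega$ by joining $x$ and $y$ when both of the following hold:
\begin{itemize}
\item for every $i$, the cells $x_i$ and $y_i$ differ in at most one of their two coordinates;
\item $x_i\ne y_i$ for at least two values of $i$.
\end{itemize}
This graph is non-null and $G$-invariant.

Let $\sigma:Q^2\to Q$ be the map $(s,t)\mapsto s+t$. Given a homomorphism $L:H(2m-2,q)\to K_q$, define $f_L:\Omega\to\Omega$ by
\[
xf_L=\bigl(x_1,\ldots,x_{m-2},\ (x_{m-1}\sigma,\,0),\ ((x_1,\ldots,x_{m-1})L,\,0)\bigr).
\]

\begin{lemma}\label{l:endo}
The map $f_L$ is an endomorphism of $\Gamma$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be adjacent. Corresponding cells of $xf_L$ and $yf_L$ differ in at most one coordinate, since the first $m-2$ cells are unchanged and the last two have second coordinate $0$. Moreover, for $i\le m-1$, the $i$th cells of $xf_L$ and $yf_L$ differ if and only if $x_i\ne y_i$; for $i=m-1$ this is because changing exactly one of $s,t$ changes $s+t$.

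Thus we are done if $x$ and $y$ differ in at least two of the first $m-1$ cells. Otherwise they differ in exactly one of these cells, and so $(x_1,\ldots,x_{m-1})$ and $(y_1,\ldots,y_{m-1})$ are adjacent in $H(2m-2,q)$. These words have different images under $L$, and the last cell supplies the second difference between $xf_L$ and $yf_L$.
\end{proof}

\paragraph{Remark} For $m=2$, the rank of $f_L$ is the number of pairs seen when two Latin squares are superimposed. This is the source of the $\sqrt n$ ranks in~\cite{abcrs}. Schaefer~\cite{schaefer} used Latin hypercubes to describe the endomorphisms of Hamming graphs and of their complements, all of which have kernel classes of equal size. The purpose of $\Gamma$ is to allow superposition while keeping all but two cells, so that the rank remains a fixed proportion of $n$. The modifications of $L$ made below are switchings of subcubes, a standard device in the enumeration of Latin hypercubes (see~\cite{pk}).

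\medskip

From now on, put $M=2m-3$, so that $n=q^{M+3}$.

\begin{prop}\label{p:ranks}
Suppose that $6$ divides $q$, and let $J_2$ and $J_3$ be the subgroups of $Q$ of orders $2$ and $3$. Let $\pi$ be a permutation of $Q$ with exactly two non-trivial cycles $T_2$ and $T_3$, where $T_i$ is contained in a coset of $J_i$. Put $\delta(t)=t\pi-t$ and $\varepsilon=|\{\delta(t):t\in T_3\}|$. Then
\[
q^M+2^Ma+\varepsilon\,3^Mb\in\NS(G)
\]
for all integers $a,b$ with $0\le a\le(q/2)^M$ and $0\le b\le(q/3)^M$.
\end{prop}

\begin{proof}
Write a vertex of $H(2m-2,q)$ as $w=(c,s,t)$, with $c\in Q^{2m-4}$ and $s,t\in Q$, and put $\overline{w}=(c,s+t)\in Q^M$. Let $wu$ be the sum of the coordinates of $w$, and let $wv=wu+\delta(t)$. Since $wv$ is the sum of the coordinates of $(c,s,t\pi)$, both $u$ and $v$ are homomorphisms to $K_q$.

Let $U_2\subseteq Q^M$ be a union of $a$ cosets of $J_2^M$, and let $U_3\subseteq Q^M$ be a union of $b$ cosets of $J_3^M$. Put
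\[
X=\{w: t\in T_2,\ \overline w\in U_2\}\cup\{w: t\in T_3,\ \overline w\in U_3\}.
\]
We claim that $X$ is a union of components of the conflict graph of $u$ and $v$. Let $\{w,w'\}$ be an edge of that graph. Since $K_q$ is complete, we may label its ends so that $wv=w'u$. Let $t$ be the last coordinate of $w$. Then $w'u-wu=\delta(t)$, so $w'$ is obtained from $w$ by adding $\delta(t)$ to a single coordinate. In particular $\delta(t)\ne0$, and therefore $t\in T_i$ and $\delta(t)\in J_i$ for some $i\in\{2,3\}$. The last coordinate of $w'$ is $t$ or $t\pi$, and so lies in $T_i$; also $\overline{w'}-\overline w\in J_i^M$. Hence $w\in X$ if and only if $w'\in X$, as claimed.

By Lemma~\ref{l:glue}, the map $L$ which agrees with $v$ on $X$ and with $u$ elsewhere is a homomorphism. By Lemma~\ref{l:endo}, $G$ does not synchronize $f_L$.

The rank of $f_L$ is the number of distinct pairs $(\overline w,wL)$. As $wu$ is determined by $\overline w$, this is also the number of distinct pairs $(\overline w,wL-wu)$. Fix $z\in Q^M$. For each $t\in Q$ there is exactly one word $w$ with last coordinate $t$ and $\overline w=z$. On these $q$ words, $wL-wu$ takes precisely the following values:
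\begin{itemize}
\item the value $0$, which always occurs because $\pi$ moves at most five points;
\item the non-zero element of $J_2$, if $z\in U_2$;
\item the $\varepsilon$ non-zero elements $\delta(t)$ of $J_3$ with $t\in T_3$, if $z\in U_3$.
\end{itemize}
These are distinct, since $J_2\cap J_3=\{0\}$. Summing over $z$, we find that $f_L$ has rank
\[
q^M+|U_2|+\varepsilon|U_3|=q^M+2^Ma+\varepsilon\,3^Mb.
\]
This number lies between $q^M\ge2$ and $4q^M<n$, so it belongs to $\NS(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:linear}$]
(a) Let $q=6$ and $\pi=(0\ 3)(1\ 5)$. Then $\delta(1)=4$ and $\delta(5)=2$, so $\varepsilon=2$. By Proposition~\ref{p:ranks}, $\NS(G)$ contains the integers
\[
6^M+2^Ma+2\cdot3^Mb\qquad(0\le a<3^M,\ \ 0\le b\le 2^M).
\]
The residue of such an integer modulo $3^M$ determines $a$, and then the integer determines $b$. Hence
\[
|\NS(G)|\ge3^M(2^M+1)>6^M=n/216.
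\]

(b) Let $q=12$ and $\pi=(0\ 6)(1\ 5\ 9)$, so that $\varepsilon=1$. Here $n=1728\cdot12^M$, and so an integer $r$ in the stated range has the form $r=12^M+N$ with
\[
6^M\le 12^M/2\le N\le12^M.
\]
Choose $b$ with $0\le b<2^M$ and $3^Mb\equiv N\pmod{2^M}$. Then $3^Mb<6^M\le N$, so $a=(N-3^Mb)/2^M$ is an integer with $0\le a\le6^M$. Thus $r=12^M+2^Ma+3^Mb$ lies in $\NS(G)$ by Proposition~\ref{p:ranks}.
\end{proof}

\section{The basic case}\label{s:basic}

Let $q=16^e$ with $e\ge17$, let $F=\GF(q)$, and let $V=F^2\otimes_FF^2$. Let $H_0=\SL(2,4)\times\SL(2,4)$ act on $V$, with one factor acting on each copy of $F^2$. Let $H$ be the group generated by $H_0$ and the non-zero scalars, and let $G=V\rtimes H$ be the corresponding affine group, of degree $n=q^4$.

\begin{lemma}\label{l:basic}
The group $G$ is primitive and basic.
\end{lemma}

\begin{proof}
It suffices to show that, over $\GF(2)$, the group $H$ is irreducible and preserves no non-trivial direct sum decomposition of $V$; see~\cite[Section~2]{cameron}. The matrices in $\SL(2,4)$ span the algebra of $2\times2$ matrices over $F$, so $H_0$ spans $\mathrm{End}_F(V)$ and is irreducible over $F$. An $H$-invariant additive subgroup is an $F$-subspace, so $H$ is irreducible over $\GF(2)$.

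Suppose that $H$ permutes the summands of $V=V_1\oplus\cdots\oplus V_j$, where $j\ge2$ and the $V_i$ are non-zero $\GF(2)$-subspaces. Then $j\le16e$, so each $V_i$ is stabilised by at least $(q-1)/(16e)>\sqrt q$ scalars. The set $\{\zeta\in F:\zeta V_i\subseteq V_i\}$ is a subfield of $F$ with more than $\sqrt q$ elements, so it equals $F$. Thus the $V_i$ are $F$-subspaces and $j\le4$. As $H_0$ is perfect and $S_4$ is soluble, $H_0$ stabilises $V_1$. This contradicts the irreducibility of $H_0$ over $F$.
\end{proof}

Call a non-zero vector of $F^2$ \emph{rational} if it is a scalar multiple of a vector in $\GF(4)^2$, and \emph{irrational} otherwise. Let $\Sigma$ be the graph on $F^2$ in which two vectors are adjacent when their difference is rational, and let $\overline\Sigma$ be its complement. Let $\Gamma$ be the graph on $V$ in which two vectors are adjacent when their difference has the form $a\otimes b$ with $a$ rational and $b$ irrational. Then $\Gamma$ is non-null and $G$-invariant. As in~\cite[Section~3.2]{abcrs}, we obtain endomorphisms by passing through a homomorphism from a smaller graph to its complement.

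\begin{lemma}\label{l:through}
If there is a homomorphism $\Sigma\to\overline\Sigma$ whose image has size $r$, then $r\in\NS(G)$.
\end{lemma}

\begin{proof}
Both coordinates of an irrational vector are non-zero. Hence the linear map $V\to F^2$ given by $a\otimes(b_1,b_2)\mapsto b_1a$ is a surjective homomorphism $\Gamma\to\Sigma$. Also, $b\mapsto(1,0)\otimes b$ is an injective homomorphism $\overline\Sigma\to\Gamma$. The composite $\Gamma\to\Sigma\to\overline\Sigma\to\Gamma$ is an endomorphism of rank $r$, and $2\le r\le q^2<n$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:basic}$]
Choose $\iota\in\GF(16)\setminus\GF(4)$, and write $[\xi,\eta]$ for the vector $\xi(1,0)+\eta(\iota,1)$. The vector $[0,1]$ is irrational, and this change of basis is defined over $\GF(16)$. As there are five rational $1$-spaces, there is a $5$-subset $A$ of $\GF(16)$ such that $[\xi,\eta]$ is rational if and only if $\xi\ne0$ and $\eta/\xi\in A$.

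Let $\tau$ generate $F$ as a field over $\GF(16)$, and define
\[
[\xi,\eta]u=[\xi,\eta+\tau\xi],\qquad [\xi,\eta]v=[\xi,\eta+\tau\xi+1].
\]
Let $\{x,y\}$ be an edge of $\Sigma$, so that $x-y=[\xi,\alpha\xi]$ with $\xi\ne0$ and $\alpha\in A$. Then
\[
xu-yu=xv-yv=[\xi,(\alpha+\tau)\xi],
\]
which is irrational because $\tau\notin\GF(16)$. So $u$ and $v$ are homomorphisms $\Sigma\to\overline\Sigma$. Since the characteristic is $2$, we also have
\[
xu-yv=xv-yu=[\xi,(\alpha+\tau)\xi+1].
\]
This vector is irrational unless $\xi=(\tau+\alpha+\beta)^{-1}$ for some $\beta\in A$. Let $B$ be the additive group generated by the vectors
\[
(\tau+\alpha+\beta)^{-1}[1,\alpha]\qquad(\alpha,\beta\in A).
\]
Then $|B|\le2^{25}$, and each coset of $B$ is a union of components of the conflict graph of $u$ and $v$.

We claim that $[0,1]\notin B$. Otherwise, comparing second coordinates gives
\[
1=\sum_{\gamma\in\GF(16)}\frac{c_\gamma}{\tau+\gamma}\qquad\text{for some }c_\gamma\in\GF(16).
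\]
Clearing denominators, we see that $\tau$ is a root of a monic polynomial of degree $16$ over $\GF(16)$. This is impossible, since $\tau$ has degree $e\ge17$.

Hence there is an additive subgroup $B'$ of index $2$ in $F^2$ which contains $B$ but not $[0,1]$. For $0\le i\le q^2/(2|B|)$, let $X$ be a union of $i$ cosets of $B$ in $B'$. By Lemma~\ref{l:glue}, the map which agrees with $v$ on $X$ and with $u$ elsewhere is a homomorphism $\Sigma\to\overline\Sigma$. This map first adds $[0,1]$ to the points of $X$, and then applies the bijection $u$. Since $X+[0,1]$ is disjoint from $X$, its image is $(F^2\setminus X)u$, which has size $q^2-i|B|$. By Lemma~\ref{l:through},
\[
|\NS(G)|>\frac{q^2}{2|B|}\ge2^{-26}\sqrt n,
\]
and Lemma~\ref{l:basic} completes the proof.
\end{proof}

\section{Maps that are always synchronized}\label{s:large}

Both remaining theorems depend on the fact that points rarely have almost equal neighbourhoods in a primitive graph. The double count in the next proof is due to Spiga and Verret~\cite{sv}, who used it to find some invariant graph of small valency. Combining it with Proposition~\ref{p:watkins} lets us bound the valency of a prescribed graph.

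\begin{lemma}\label{l:twins}
Let $G$ be primitive, let $R$ be a $G$-invariant symmetric relation with $|R(x)|=\rho$, and let $\Lambda$ be a non-null $G$-invariant graph of valency $\lambda$. Let $c$ be a positive integer such that $|R(x)\setminus R(y)|\le c$ for every edge $\{x,y\}$ of $\Lambda$. Then $\min\{\rho,\,n-\rho,\,\lambda\}<3c$.
\end{lemma}

\begin{proof}
Replacing $R$ by its complement in $\Omega\times\Omega$ if necessary, we may assume that $2\rho\le n$. Put $\mu=3c$ and suppose that $\rho\ge\mu$ and $\lambda\ge\mu$. Fix $x\in\Omega$ and measure distances from $x$ in the connected graph $\Lambda$.

Suppose that $j\ge1$ and that some point has distance greater than $j$. The points at distance less than $j$ and those at distance greater than $j$ are the two parts of a partition with no transversal in $\Lambda$. By Proposition~\ref{p:watkins}, at least $\lambda$ points have distance exactly $j$. It follows that, for every $j$, at least $\min\{n,j\mu+1\}$ points have distance at most $j$. So, if we list the points as $x=y_1,y_2,\ldots,y_n$ in order of distance, then $y_i$ has distance at most $\lceil i/\mu\rceil$, with strict inequality for $i=1$.

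A point $y$ at distance $j$ satisfies $|R(x)\cap R(y)|\ge\rho-cj$. Therefore
\begin{equation}\label{e:count}
\rho^2=\sum_{y\in\Omega}|R(x)\cap R(y)|\ge\sum_{i=1}^{2\rho}|R(x)\cap R(y_i)|>2\rho^2-cE,
\qquad\text{where }E=\sum_{i=1}^{2\rho}\lceil i/\mu\rceil.
\end{equation}
Write $2\rho=a\mu+b$ with $0\le b<\mu$, and note that $a\ge2$. Then $E=(a+1)(a\mu+2b)/2$, and so
\[
12(\rho^2-cE)=3(a\mu+b)^2-2\mu(a+1)(a\mu+2b)=(a-2)\mu(a\mu+2b)+3b^2\ge0.
\]
This contradicts~\eqref{e:count}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:two}$]
Suppose that the primitive group $G$ does not synchronize such a map $f$, and use the notation of Proposition~\ref{p:tiles}. By transitivity, each point lies in the same number $\theta$ of tiles. Let $P$ be the union of the kernel classes of $f$ of size greater than $1$, so that $1\le|Pf|\le2$.

Let $I$ be a tile disjoint from $Pf$. Then $If^{-1}$ is a tile disjoint from $P$. Each point of $I$ has at most one preimage and $|If^{-1}|=|I|$, so each has exactly one, and $(If^{-1})f=I$. Thus $I\mapsto If^{-1}$ is an injection from the tiles disjoint from $Pf$ to the tiles disjoint from $P$. Taking complements, we see that no more tiles meet $P$ than meet $Pf$. Hence at most $2\theta$ tiles meet $P$.

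Suppose that $x,y\in P$ are adjacent in $\Gamma$. No tile contains both, so the tiles containing $x$ or $y$ are all of the tiles meeting $P$. Hence the tiles containing $y$ are exactly those which meet $P$ and do not contain $x$. Now the relation of lying in exactly the same tiles is a $G$-invariant equivalence relation, and it is not universal because $r\ge2$. By primitivity it is equality, and so $y$ is determined by $x$. We conclude that each $x\in P$ has at most one neighbour in $P$. In particular $f$ is injective on $\Gamma(x)$ and, as $\Gamma$ is regular, $\Gamma(x)f=\Gamma(xf)$.

Choose distinct $x,x'\in P$ with $xf=x'f$. Then $\Gamma(x)f=\Gamma(x')f$. A point outside $P$ is the only preimage of its image, so $\Gamma(x)\setminus P=\Gamma(x')\setminus P$. Therefore $|\Gamma(x)\setminus\Gamma(x')|\le1$.

Apply Lemma~\ref{l:twins} with $c=1$, with $R=\Gamma$, and with $\Lambda$ the orbital graph containing $\{x,x'\}$. These graphs have no common edge, so $n-\rho>\lambda$, and hence $\Gamma$ or $\Lambda$ has valency at most $2$. This graph is connected and $n>r\ge2$, so it is a cycle, and primitivity forces $n$ to be prime. (This step also follows from~\cite[Corollary~4.2]{sv}.) But $1<r<n$, and $r$ divides $n$ by Proposition~\ref{p:tiles}(c), a contradiction.
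\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:large}$]
Let $\Lambda$ be the graph of valency $\lambda$ in the statement. Since $d\le\lambda$, we may assume that $\lambda\ge3k$.

Let $R$ be any symmetric relation preserved by $G$ and by $f$, with $|R(x)|=\rho$. If $xf=yf$, then $f$ maps $R(x)\cup R(y)$ into $R(xf)$. As $f$ reduces the size of a set by at most $k$, we get $|R(x)\setminus R(y)|\le k$. By $G$-invariance this holds for all edges of $\Lambda$, and Lemma~\ref{l:twins} gives
\begin{equation}\label{e:gap}
\rho<3k\qquad\text{or}\qquad n-\rho<3k.
\end{equation}

Let $\Gamma$ be the graph of Proposition~\ref{p:tiles}, and let $\gamma$ be its valency. It has no edge in common with $\Lambda$, so $n-\gamma>\lambda\ge3k$. Hence $d\le\gamma<3k$ by~\eqref{e:gap}.

Now let $R_j$ be the relation of being at distance at most $j$ in $\Gamma$, and put $\rho_j=|R_j(x)|$. Each $R_j$ is preserved by $G$ and by $f$. We have $\rho_0=1$ and, since $\Gamma$ is connected, $\rho_j=n>3k$ for large $j$. For the least $j$ with $\rho_j\ge3k$, we have
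\[
\rho_j\le(\gamma+1)\rho_{j-1}\le3k(3k-1).
\]
By~\eqref{e:gap}, $n<\rho_j+3k\le9k^2$, as required.
\end{proof}

\section{Problems}\label{s:problems}

It is conjectured in~\cite{abcrs} that a primitive group synchronizes every non-permutation of rank greater than $n/2$. We have not settled this: the maps used for Theorem~\ref{t:linear} have rank at most $n/54$. If it is true, then the constant in our first problem lies between $1/216$ and $1/2$.

\begin{problem}
Determine $\limsup|\NS(G)|/n$, taken over primitive groups $G$ of degree $n\to\infty$. Is it less than $3/4$?
\end{problem}

There is a wide gap between Theorems~\ref{t:linear} and~\ref{t:basic}.

\begin{problem}
Is $|\NS(G)|=o(n)$ for basic groups? How large can $|\NS(G)|$ be for primitive groups of almost simple or diagonal type?
\end{problem}

Theorem~\ref{t:large} says little when the pairs identified by $f$ lie in orbital graphs of small valency.

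\begin{problem}
Is there a constant $c>0$ such that every primitive group of degree $n$ synchronizes every non-permutation of rank greater than $n-c\sqrt n$?
\end{problem}

Finally, the example following Theorem~\ref{t:two} has no singleton kernel class.

\begin{problem}
Does every primitive group synchronize every map with exactly three non-singleton kernel classes and at least one singleton class?
\end{problem}

\end{document}
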